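\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Fdot}{\mathbf F^\bullet}
\newcommand{\Gdot}{\mathbf G^\bullet}
\newcommand{\Kdot}{\mathbf K^\bullet}
\newcommand{\Pdot}{\mathbf P^\bullet}
\newcommand{\0}{\mathbf 0}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\title{A Short Proof of the Morse Decomposition of Isolated Vanishing Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Massey proved that, at an isolated point of their support, the vanishing cycles of a constructible complex are a direct sum of Morse modules of strata, counted with intersection multiplicities. We give a short proof, torsion included, from textbook facts about the micro-support and Morse data. The function is perturbed only inside its Milnor tube, so no isotopy is needed. The statement about supports is then deduced from the decomposition by slicing, so neither perverse cohomology nor an index theorem is needed.
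\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed analytic subset of an open set $\U\subseteq\C^n$, and let $\mathcal S=\{S_\alpha\}$ be a complex Whitney stratification of $X$ whose strata are connected. Let $\Fdot$ be a bounded $\mathcal S$-constructible complex of sheaves of $R$-modules. Here $R$ is a commutative Noetherian ring of finite global dimension, for instance any principal ideal domain. Let $\hat f:\U\to\C$ be analytic, put $f:=\hat f|_X$, and suppose that $\0\in X$ and $f(\0)=0$.

A stratum $S_\alpha$ has a dimension $d_\alpha$, a normal slice $\mathbb N_\alpha$, and a complex link $\mathbb L_\alpha$. Following \cite{M2}, we call it \emph{visible} if some \emph{Morse module} $\mathbb H^j(\mathbb N_\alpha,\mathbb L_\alpha;\Fdot)$ is non-zero. The purpose of this note is to give a simpler proof of Massey's theorem \cite[5.3]{M2}.

\medskip
\noindent\textbf{Main Theorem} (3.2). \emph{Let $\0$ be an isolated point of $\supp\phi_f\Fdot$. For each visible $S_\alpha$, the sets $\overline{T^*_{S_\alpha}\U}$ and $\im d\hat f$ have no common point near $(\0,d_\0\hat f)$ except, possibly, that point. If $k_\alpha$ is their intersection multiplicity there (zero if they do not meet there), then, for all $i$,}
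$$
H^{i-1}(\phi_f\Fdot)_\0\ \cong\ \bigoplus_{S_\alpha\ \mathrm{visible}}R^{k_\alpha}\otimes_R\mathbb H^{i-d_\alpha}(\mathbb N_\alpha,\mathbb L_\alpha;\Fdot).
$$

For stratified isolated critical points, decompositions of this kind are due to Siersma \cite{Si}, Tib\u ar \cite{Ti}, and Massey \cite{M1}. The corresponding equality of Euler characteristics is the index theorem of Ginsburg \cite{G}, L\^e \cite{L}, and Sabbah \cite{Sa}. For later developments, see \cite{M3}, \cite{Sc2}, \cite{MS}, and \cite{FKT}.

The proof in \cite{M2} has two halves. The first shows that the intersections are isolated. It passes to the residue fields of $R$, takes perverse cohomology, and quotes a description of the support of the vanishing cycles of a perverse sheaf by its characteristic cycle. The second replaces $f$ by a linear perturbation. It controls the perturbed function using polar curves, the operation $\widehat+$, and the microlocal Bertini--Sard theorem, compares its Milnor data with those of $f$, and ends with the homotopy and excision argument of \cite{M1}.

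We keep the basic idea of \cite{Si}, \cite{M1}, and \cite{M2}, which is to perturb and then separate the critical values in a disk. The tools just listed are avoided by means of three observations.

\begin{itemize}
\item If the linear perturbation is multiplied by a bump function, the Milnor tube does not move at all, and nothing changes near its boundary. Holomorphy is lost only where there are no critical points.
\item The direct sum appears upon projecting the disk to a line, because the resulting direct image is supported on a finite set.
\item The first half follows from the second. The decomposition shows that an isolated intersection forces non-zero vanishing cycles, and hyperplane sections reduce any intersection to an isolated one.
\end{itemize}

Cut-off perturbations are a standard device of real Morse theory (see \cite{Mi}), and generic slicing is equally familiar. Our contribution is the way they are combined here, not the theorem or the devices.

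In Section 1, we state the standard results that we use. In Section 2, we prove the decomposition when the intersections are isolated. In Section 3, we show that they are, and conclude.

\section{Notation and Standard Results}

We extend $\Fdot$ by zero and add the components of $\U-X$ as (invisible) strata. Thus, from now on, $X=\U$ and $f=\hat f$. We write $V(f):=f^{-1}(0)$, and we identify complex covectors with real ones by taking real parts.

Each $\Lambda_\alpha:=\overline{T^*_{S_\alpha}\U}$ is an irreducible, $\C^*$-conic, analytic set of dimension $n$. Hence $E_\alpha:=\Lambda_\alpha\cap\bigcup_{\beta\ne\alpha}\Lambda_\beta$ is analytic of dimension less than $n$. The elements of $\Lambda_\alpha-E_\alpha$ are the \emph{non-degenerate} covectors; by Whitney's condition a), they lie in $T^*_{S_\alpha}\U$. Put
$$
\Lambda:=\bigcup_{S_\alpha\ \mathrm{visible}}\Lambda_\alpha,\qquad Z:=\{x\in\U\mid (x,d_xf)\in\Lambda\}.
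$$
Both sets are closed and analytic. By condition a), at each $x\in Z$ the covector $d_xf$ annihilates the tangent space of the stratum through $x$. Every irreducible component of $Z$ has a non-empty open subset inside one stratum, so \emph{$f$ is locally constant on $Z$}.

For a bounded complex $\Kdot$ on $\U$ and a $C^\infty$ map $g:\U\to\C$, put
$$
\Phi_g(\Kdot)_x:=\big(R\Gamma_{\{\re g\,\ge\,\re g(x)\}}\Kdot\big)_x .
$$
By the definition of the micro-support, this is zero unless $(x,d_x\re g)\in SS(\Kdot)$.

We use three facts about constructible complexes.

\begin{itemize}
\item[(C1)] For $x\in V(f)$, we have $H^i(\Phi_f(\Fdot)_x)\cong H^{i-1}(\phi_f\Fdot)_x$ \cite[Lemma 1.3.2, Cor.~1.1.1]{Sc1}. This is the hypercohomology of a small ball modulo the Milnor fibre, so it is unchanged if $f$ is multiplied by a non-zero constant.

\item[(C2)] Let $h$ be holomorphic near $x$. Suppose that $(x,d_xh)\in\Lambda_\alpha-E_\alpha$ and that $h|_{S_\alpha}$ has a non-degenerate critical point at $x$; the latter means that $\im dh$ is transverse to $\Lambda_\alpha$ there. Then
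$$H^i(\Phi_h(\Fdot)_x)\cong\mathbb H^{i-d_\alpha}(\mathbb N_\alpha,\mathbb L_\alpha;\Fdot).$$
This is the basic theorem of stratified Morse theory (\cite{GM}, \cite[Ch.~5]{Sc1}).

\item[(C3)] If $\Kdot$ is constructible with respect to a subanalytic Whitney stratification, then $SS(\Kdot)$ lies in the union of the conormal bundles of the strata \cite[Cor.~4.0.3, Prop.~4.1.2]{Sc1}. In the complex constructible case, $SS(\Kdot)$ is complex analytic of pure dimension $n$ \cite[8.5.5]{KS}.
\end{itemize}

We also use four general facts from \cite{KS}. Call a submanifold $Y$ \emph{non-characteristic} for $\Kdot$ if $SS(\Kdot)\cap T^*_Y\U$ lies in the zero-section. In the situation of (C3), this holds whenever $Y$ is transverse to the strata.

\begin{itemize}
\item[(S1)] Let $\Kdot$ have compact support. If $(w,\eta)\in SS(Rg_*\Kdot)$, then $(x,\eta\circ d_xg)\in SS(\Kdot)$ for some $x\in g^{-1}(w)$. A complex whose micro-support over an open set lies in the zero-section has locally constant cohomology on that set \cite[5.4.4, 5.4.5]{KS}.

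\item[(S2)] Let $B\subseteq\U$ be a closed ball with $\partial B$ non-characteristic for $\Kdot$, and let $\Kdot_B$ be the extension by zero of $\Kdot|_B$. Then $SS(\Kdot_B)_x\subseteq SS(\Kdot)_x+(T^*_{\partial B}\U)_x$ for $x\in\partial B$ \cite[5.4.14]{KS}.

\item[(S3)] If $\iota:H\hookrightarrow\U$ is a non-characteristic complex hyperplane section, then $\iota^!\Kdot\cong\iota^*\Kdot[-2]$ \cite[5.4.13]{KS}.

\item[(S4)] Let $Y$ be a closed submanifold, and suppose that $SS(\Kdot)\subseteq T^*_Y\U$ near a point $p\in T^*_Y\U$. Then $\Kdot$ is isomorphic to a constant complex $M_Y$ in $D^b(\U;p)$, the quotient of $D^b(\U)$ by the complexes whose micro-support omits $p$ \cite[6.6.1]{KS}.
\end{itemize}

The following inclusion is known (\cite[4.13]{M2}, \cite[Prop.~5.0.1]{Sc1}). We derive it from the list above.

\begin{lem}\label{ss}
$SS(\Fdot)\subseteq\Lambda$.
\end{lem}

\begin{proof}
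By (C3), $SS(\Fdot)$ is a union of some of the $\Lambda_\alpha$. Let $\Lambda_\alpha$ be one of these, let $p=(x,\xi)\in\Lambda_\alpha-E_\alpha$, and choose $h$ as in (C2) with $d_xh=\xi$. Near $x$, (S4) gives $\Fdot\cong M_{S_\alpha}$ in $D^b(\U;p)$, and $M\neq0$ because $p\in SS(\Fdot)$. The functor $\Phi_h(-)_x$ factors through $D^b(\U;p)$, and $\re h|_{S_\alpha}$ has Morse index $d_\alpha$ at $x$. Therefore $\Phi_h(\Fdot)_x\cong M[-d_\alpha]\ne0$. By (C2), $S_\alpha$ is visible.
\end{proof}

\section{Isolated Intersections}

We begin with a splitting lemma in which the map need not be holomorphic.

\begin{defn}
A point $x$ is \emph{$\Kdot$-critical} for a $C^\infty$ map $g:\U\to\C$ if $(x,d_x\re(\lambda g))\in SS(\Kdot)$ for some $\lambda\in\C$ with $|\lambda|=1$.
\end{defn}

Since $SS(\Kdot)$ is closed and the circle is compact, the $\Kdot$-critical points form a closed subset of $\supp\Kdot$. For the same reason, a compact set which contains none of them still contains none after a $C^1$-small change of $g$.

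If $D\subseteq\C$ is a closed disk centered at $0$, we let $D'$ be $D$ with the closed left half of $\partial D$ removed.

\begin{lem}\label{split}
Let $\Kdot$ have compact support. Let $\Sigma\subseteq g^{-1}(\inte D)$ be a finite set which contains every $\Kdot$-critical point of $g$ in $g^{-1}(D)$. Suppose that distinct points of $g(\Sigma)$ have distinct imaginary parts. Then
$$
R\Gamma_c\big(g^{-1}(D');\Kdot\big)\ \cong\ \bigoplus_{x\in\Sigma}\Phi_g(\Kdot)_x .
$$
\end{lem}

\begin{proof}
Let $\Gdot:=Rg_*\Kdot=Rg_!\Kdot$, so that the left side is $R\Gamma_c(D';\Gdot)$. By (S1), $\Gdot$ has locally constant cohomology on $D-g(\Sigma)$. Consequently,
\begin{equation}
R\Gamma_c(I;\Gdot)=0\quad\text{for every half-open segment } I\subseteq D-g(\Sigma).\tag{$\dagger$}
\end{equation}

The fibres of the projection of $D'$ to the imaginary axis are half-open horizontal segments $(a,b]$. By $(\dagger)$, the direct image with proper supports of $\Gdot|_{D'}$ under this projection is supported on a finite set. Hence
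$$
R\Gamma_c(D';\Gdot)\cong\bigoplus_{c\in g(\Sigma)}R\Gamma_c\big((a_c,b_c];\Gdot\big),
$$
where $(a_c,b_c]$ is the fibre through $c$. This fibre contains no other point of $g(\Sigma)$.

Fix $c$. Let $\Delta$ be a small closed disk centered at $c$, let $c'$ be its leftmost point, and let $\Delta^-:=\{w\in\Delta\mid\re w<\re c\}$. By $(\dagger)$, we may discard $(c,b_c]$ and $(a_c,c']$, so the summand for $c$ is $R\Gamma([c',c],\{c'\};\Gdot)$. By $(\dagger)$ applied to the radii of $\Delta$, both $R\Gamma(\Delta;\Gdot)$ and $R\Gamma([c',c];\Gdot)$ restrict isomorphically to $\Gdot_c$. As $\Delta^-$ is convex, $R\Gamma(\Delta^-;\Gdot)$ restricts isomorphically to $\Gdot_{c'}$. Thus the summand is $R\Gamma(\Delta,\Delta^-;\Gdot)$, and it does not change as $\Delta$ shrinks. It is therefore
$$
\big(R\Gamma_{\{\re w\ge\re c\}}\Gdot\big)_c\ \cong\ R\Gamma\Big(g^{-1}(c);\ R\Gamma_{\{\re g\ge\re c\}}\Kdot\Big),
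$$
by proper base change. The last coefficient complex has stalk $\Phi_g(\Kdot)_x$ at $x\in g^{-1}(c)$, and this is zero unless $x\in\Sigma$. The lemma follows.
\end{proof}

\begin{thm}\label{iso}
Suppose that $f(\0)=0$ and that $Z$ has no point near $\0$ except, possibly, $\0$. For visible $S_\alpha$, let $k_\alpha:=(\Lambda_\alpha\cdot\im df)_{(\0,d_\0f)}$. Then
$$
H^i(\Phi_f(\Fdot)_\0)\ \cong\ \bigoplus_{S_\alpha\ \mathrm{visible}}\mathbb H^{i-d_\alpha}(\mathbb N_\alpha,\mathbb L_\alpha;\Fdot)^{\oplus k_\alpha}.
$$
\end{thm}

\begin{proof}
\emph{The tube.} Refine $\mathcal S$ to a Whitney stratification $\mathcal S'$ in which $V(f)$ is a union of strata. By Sard's theorem, there is a closed ball $B\subseteq\U$ centered at $\0$ such that $Z\cap B\subseteq\{\0\}$ and $\partial B$ is transverse to $\mathcal S'$. Let $\Kdot:=\Fdot_B$. By Lemma \ref{ss}, $f$ has no $\Kdot$-critical point in $\inte B-\{\0\}$.

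Suppose that $x\in\partial B\cap V(f)$ were $\Kdot$-critical. By (S2), we would have
$$
d_x\re(\lambda f)=\xi+\nu,\qquad |\lambda|=1,\quad \xi\in SS(\Fdot)_x,\quad \nu\in(T^*_{\partial B}\U)_x .
$$
Let $S\in\mathcal S'$ contain $x$. The left side annihilates $T_xS$ because $S\subseteq V(f)$, and $\xi$ does so by (C3). Hence $\nu$ annihilates $T_xS$, and transversality gives $\nu=0$. Lemma \ref{ss} now puts $x$ in $Z$, which is false.

So $f$ does not vanish on the compact set of $\Kdot$-critical points in $\partial B$. We may therefore fix a closed disk $D$ centered at $0$ such that $\0$ is the only possible $\Kdot$-critical point of $f$ in $f^{-1}(D)$.

\smallskip
\emph{The perturbation.} Fix a $C^\infty$ function $\rho$ with compact support in $\inte B\cap f^{-1}(\inte D)$, equal to $1$ near a closed ball $B_0$ centered at $\0$. For a small complex linear form $\ell$, put
$$
g:=f-\rho\,\ell .
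$$
Both $f$ and $g$ map $\supp\rho$ into $\inte D$, and they agree elsewhere. Hence
\begin{equation}
g^{-1}(A)=f^{-1}(A)\quad\text{for every set } A\supseteq\inte D.\tag{$\ddagger$}
\end{equation}
The compact set $\supp\rho-\inte B_0$ contains no $\Kdot$-critical point of $f$, and so none of $g$. Thus every $\Kdot$-critical point of $g$ in $g^{-1}(D)$ lies in $B_0$, where $g=f-\ell$ is holomorphic. By Lemma \ref{ss}, these points belong to
$$
\Sigma:=\{x\in B_0\mid(x,d_xf-\ell)\in\Lambda\}.
$$

For visible $S_\alpha$, the set $\Lambda_\alpha\cap\im d(f-\ell)$ is the fibre over $\ell$ of the map $\Lambda_\alpha\to(\C^n)^*$ given by $(x,\xi)\mapsto d_xf-\xi$. The part of this fibre over $B_0$ tends to $(\0,d_\0f)$ as $\ell\to0$, and $k_\alpha$ is the local degree of the map at that point. Take $\ell$ small and generic; in particular, take it to be a regular value on each $\Lambda_\alpha-E_\alpha$ and outside the image of each $E_\alpha$. Then $\Sigma$ is finite. It consists of exactly $k_\alpha$ points on each visible $S_\alpha$, and at each of them $g$ satisfies the hypotheses of (C2).

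\smallskip
\emph{The comparison.} Choose $\lambda$ with $|\lambda|=1$ so that distinct points of $\lambda g(\Sigma)$ have distinct imaginary parts. By $(\ddagger)$, the sets $(\lambda f)^{-1}(D')$ and $(\lambda g)^{-1}(D')$ are equal. Applying Lemma \ref{split} once to $\lambda f$ and once to $\lambda g$, we obtain
$$
\Phi_{\lambda f}(\Fdot)_\0\ \cong\ R\Gamma_c\big((\lambda f)^{-1}(D');\Kdot\big)\ \cong\ \bigoplus_{x\in\Sigma}\Phi_{\lambda g}(\Fdot)_x .
$$
Now use (C1) on the left and (C2) on the right.
\end{proof}

\section{Slicing and the Main Theorem}

It remains to pass from the hypothesis on $\supp\phi_f\Fdot$ to the hypothesis on $Z$. The required statement is one of the inclusions in \cite[3.4]{M2}. We deduce it from Theorem \ref{iso}.

\begin{prop}\label{support}
If $\Phi_f(\Fdot)_x=0$ for all $x\in V(f)$, then $Z\cap V(f)=\emptyset$.
\end{prop}

\begin{proof}
We use induction on $n$. If $n=0$, then $\Phi_f(\Fdot)_x=\Fdot_x$ and the claim is clear. Let $n\geq1$, and suppose that $Z\cap V(f)\ne\emptyset$.

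Suppose first that $Z\cap V(f)$ has an isolated point $p$. Then $p$ is isolated in $Z$, since $f$ is locally constant on $Z$. Some visible $S_\alpha$ has $(p,d_pf)\in\Lambda_\alpha$, and its intersection multiplicity there is positive. Theorem \ref{iso}, applied at $p$, gives $\Phi_f(\Fdot)_p\neq0$, a contradiction.

So $Z\cap V(f)$ has positive dimension, and the image of this set under some coordinate $z$ contains a non-empty open subset of $\C$. The complex $\Pdot:=R\Gamma_{\{\re f\ge0\}}\Fdot$ is $\mathbb R$-constructible \cite[\S8.4]{KS}. By Sard's theorem, we can choose $c$ so that $H:=\U\cap\{z=c\}$ contains a point $p\in Z\cap V(f)$ and so that:

\begin{itemize}
\item[a)] $H$ is transverse to $\mathcal S$ and to a subanalytic Whitney stratification for $\Pdot$;
\item[b)] for every $\alpha$, the part of $E_\alpha$ over $H$ has dimension less than $n-1$.
\end{itemize}

We will show that $\Fdot|_H$ and $f|_H$ contradict the inductive hypothesis.

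Let $\iota:H\hookrightarrow\U$ be the inclusion. Local cohomology always commutes with $\iota^!$, so $\iota^!\Pdot\cong R\Gamma_{H\cap\{\re f\ge0\}}\,\iota^!\Fdot$. By a) and (S3), we may replace $\iota^!$ by $\iota^*$ on both sides. Hence, for all $x\in H\cap V(f)$,
$$
\Phi_{f|_H}(\Fdot|_H)_x\cong\Phi_f(\Fdot)_x=0 .
$$

By a), the components of the sets $S_\alpha\cap H$ form a Whitney stratification for $\Fdot|_H$. A normal slice to $S_\alpha\cap H$ in $H$ is also a normal slice to $S_\alpha$ in $\U$. Moreover, non-degenerate covectors at $x\in S_\alpha\cap H$ restrict to non-degenerate covectors, because each limit $\tau$ at $x$ of tangent spaces to a stratum satisfies $\tau=(\tau\cap T_xH)+T_xS_\alpha$. So the components of $S_\alpha\cap H$ have the same Morse modules as $S_\alpha$.

Now choose a visible $S_\alpha$ with $(p,d_pf)\in\Lambda_\alpha$. The part of $\Lambda_\alpha$ over $H$ has dimension at least $n-1$ at each of its points. By b), $(p,d_pf)$ is therefore a limit of covectors $(x_j,\xi_j)\in\Lambda_\alpha-E_\alpha$ with $x_j\in H$. The restrictions of the $\xi_j$ to $H$ are conormal to visible strata for $\Fdot|_H$, and they converge to $d_p(f|_H)$. So $p$ belongs to the set $Z$ formed for $\Fdot|_H$ and $f|_H$. As $f(p)=0$, this is the desired contradiction.
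\end{proof}

\begin{thm}
Let $\0$ be an isolated point of $\supp\phi_f\Fdot$. Then, for each visible $S_\alpha$, the set $\Lambda_\alpha\cap\im df$ has no point near $(\0,d_\0f)$ except, possibly, that point. With $k_\alpha:=(\Lambda_\alpha\cdot\im df)_{(\0,d_\0f)}$, we have, for all $i$,
$$
H^{i-1}(\phi_f\Fdot)_\0\ \cong\ \bigoplus_{S_\alpha\ \mathrm{visible}}R^{k_\alpha}\otimes_R\mathbb H^{i-d_\alpha}(\mathbb N_\alpha,\mathbb L_\alpha;\Fdot).
$$
\end{thm}

\begin{proof}
By (C1), Proposition \ref{support} applies on a small punctured neighborhood of $\0$, stratified by the components of the strata. Hence $Z\cap V(f)\subseteq\{\0\}$ near $\0$. Since $Z$ is closed and $f$ is locally constant on it, $Z\subseteq V(f)$ near $\0$. Thus $Z\subseteq\{\0\}$ near $\0$, which is the first assertion. The second follows from Theorem \ref{iso} and (C1).
\end{proof}

\end{document}
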